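\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, thmtools, xcolor, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem, style=definition]{definition}
\declaretheorem[sibling=theorem, style=definition]{example}
\declaretheorem[sibling=theorem, style=definition]{remark}
\newtheorem*{theorem*}{Theorem}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\OM}{\mathcal{M}}
\newcommand{\ON}{\mathcal{N}}
\newcommand{\ssm}{\smallsetminus}
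\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\DeclareMathOperator{\rk}{rk}

\title{Smooth pseudosphere arrangements and topological sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Topological Representation Theorem of J.~Folkman and J.~Lawrence, every oriented matroid is represented by an arrangement of pseudospheres.
In their work on facial nested complexes, C.~Mantovani, A.~Padrol and V.~Pilaud left open whether this arrangement can be chosen~$C^\infty$.

We prove that it cannot, once the intersections are required to be smooth too.
In each rank at least~$5$, there is an oriented matroid all of whose representations contain a $2$-dimensional intersection of pseudospheres that is not even~$C^1$.
The obstruction comes from an oriented matroid of rank~$4$ that admits no topological sweep, in any direction.

This failure is sharp in three ways.
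The pseudospheres themselves can always be chosen~$C^\infty$, and arbitrarily close to a single great sphere.
In rank at most~$4$, all their intersections can be chosen~$C^\infty$ as well.
Uniform oriented matroids of any rank are represented by real algebraic hypersurfaces with normal crossings.
The last result implies that every facial nested complex, realizable or not, encodes the faces of a smooth manifold with corners.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\para{Pseudosphere arrangements}
The geometric meaning of oriented matroids rests on the \defn{Topological Representation Theorem} of J.~Folkman and J.~Lawrence~\cite{FL}.
It identifies the oriented matroids of rank~$r$ with the arrangements of topological hyperspheres in~$\sph^{r-1}$ that intersect as great spheres do.
J.~Edmonds and A.~Mandel~\cite{Mandel} showed that these arrangements can be taken piecewise linear.
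We refer to~\cite[Chaps.~4 \&~5]{BLSWZ} for the theory and to~\cite{BKMS} for a later proof.

The smooth category was left aside by these results.
It appears in the work of C.~Mantovani, A.~Padrol and V.~Pilaud~\cite{MPP} on nested complexes over Las Vergnas face lattices.
For a realizable oriented matroid, they deduce from results of G.~Gaiffi~\cite{Gaiffi} that these \defn{facial nested complexes} describe compactifications by smooth manifolds with corners.
They note that this extends to the oriented matroids represented by $C^\infty$ pseudosphere arrangements, and leave open whether all oriented matroids are~\cite[Sect.~9]{MPP}.

\para{Smoothness}
The question has three readings.
One can ask that each pseudosphere be a smooth submanifold, that each intersection of pseudospheres be one, or that the arrangement be locally diffeomorphic to a linear arrangement.
We call such representations \defn{weakly smooth}, \defn{smooth} and \defn{conical} respectively.
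Conical representations fail to exist in general for a simple reason (\cref{rem:conical}), as their tangent spaces realize all proper flats.
This argument says nothing about the other two notions, since smooth pseudospheres may be tangent to infinite order.
We obtain the following answer.

\begin{theorem*}
\begin{enumerate}[(i)]
\item For each~$r \ge 5$, some oriented matroid of rank~$r$ has no smooth representation. Each of its representations contains a $2$-dimensional intersection which is not a $C^1$ submanifold (\cref{thm:nonSmooth}).
\item Every oriented matroid has a weakly smooth representation (\cref{thm:graphs}).
\item Every oriented matroid of rank at most~$4$ has a smooth representation (\cref{thm:rankFour}).
\item Every uniform oriented matroid has a conical representation by real algebraic hypersurfaces (\cref{thm:uniform}).
\end{enumerate}
\end{theorem*}

\para{Sweeps}
Suppose that finitely many smooth surfaces pass through a point.
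However tangent they are, a generic linear map to the plane is a local homeomorphism on each of them.
We observe that this forces the local arrangement to have a \defn{sweep}: its vertices can be placed on a circle so that every pseudocircle of the arrangement winds monotonically around it.
This is a combinatorial version of a pencil of planes turning around an axis.

Pseudoline arrangements can always be swept~\cite{Goodman, EG}.
In rank~$4$, the non-Euclidean programs of J.~Edmonds, K.~Fukuda and A.~Mandel~\cite{Fukuda, Mandel} obstruct a sweep around one prescribed axis.
K.~Knauer and T.~Marc~\cite{KM} refuted A.~Mandel's conjecture, which would have given sweeps starting from each pseudosphere of the arrangement.
The simplex conjecture of M.~Las Vergnas, which it would have implied, was recently disproved by Q.~Gu and K.~Knauer~\cite{GK}.
Our problem requires an obstruction to all sweeps at once, with no constraint on the axis, and we construct one in \cref{thm:noSweep}.
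Its building block is a directed cycle of the Edmonds--Fukuda--Mandel type, see~\cite[Sect.~10.4]{BLSWZ}.
Creating such cycles by many independent flips in a large realizable arrangement is an idea from G.~Liu's counterexample to the extension space conjecture~\cite{Liu}.
We add two steps: any sweep of a large grid visits some cube entirely before another one, and a directed cycle can be squeezed into a needle joining these two cubes.

\para{Compactifications}
Although smooth representations need not exist, the application that prompted the question survives.
A facial nested complex is simplicial, so it is also the face lattice of a uniform oriented matroid.
We deduce from~(iv) that the manifolds with corners of~\cite[Thm.~9.1]{MPP} have counterparts for all oriented matroids (\cref{coro:compactification}).

We do not characterize the non-uniform oriented matroids of rank at least~$5$ that have a smooth representation, and our counterexample is far from minimal.

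\para{Organization}
\cref{part:preliminaries} fixes the terminology and two topological tools.
\cref{part:obstruction} proves the negative result, by showing that smoothness produces sweeps (\cref{sec:sweeps}) and that sweeps need not exist (\cref{sec:noSweep}).
\cref{part:representations} contains the positive results for arbitrary oriented matroids (\cref{sec:graphs}), in rank~$4$ (\cref{sec:rankFour}), and for uniform oriented matroids and facial nested complexes (\cref{sec:uniform}).


\part{Oriented matroids and pseudospheres}
\label{part:preliminaries}

\section{Representations}
\label{sec:representations}

We recall the representation theorem (\cref{subsec:TRT}), define the levels of smoothness (\cref{subsec:smoothness}), and isolate two elementary lemmas (\cref{subsec:lemmas}).
All oriented matroids are loopless and have rank~$r \ge 2$.

\subsection{The representation theorem}
\label{subsec:TRT}

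Let~$\OM$ be an oriented matroid of rank~$r$ on a ground set~$E$.
We view its covectors as elements of~$\{+,0,-\}^E$, ordered by~$0 < +$ and~$0 < -$, and write~$X \circ Y$ for their composition.

\begin{definition}
A \defn{representation} of~$\OM$ is a regular cell decomposition of~$\sph^{r-1}$, together with an isomorphism from its face poset to the poset of non-zero covectors of~$\OM$.
For~$A \subseteq E$, we denote by~$S_A$ the union of the cells whose covector vanishes on~$A$.
The sets~$S_e$ for~$e \in E$ are the \defn{pseudospheres}.
The representation is \defn{centrally symmetric} if the antipodal map sends each cell~$X$ to the cell~$-X$.
\end{definition}

\begin{theorem}[{\cite{FL, Mandel}, \cite[Sects.~4.3 \&~5.2]{BLSWZ}}]
\label{thm:TRT}
Every oriented matroid~$\OM$ has a centrally symmetric representation.
The representations of~$\OM$ are the essential pseudosphere arrangements with oriented matroid~$\OM$.
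Each~$S_A$ is a sphere of dimension~$r-1-\rk(A)$, and the boundary of each cell is a shellable sphere.
\end{theorem}

Two representations of~$\OM$ differ by a homeomorphism, constructed cell by cell.
It can be chosen to commute with the antipodal map when both are centrally symmetric.
We often identify a cell with its covector, so that the vertices are the cocircuits and the maximal cells are the topes.

Fix a tope~$B$.
The \defn{tope poset} orders the topes~$T$ by inclusion of the sets of elements separating~$T$ from~$B$.
Let~$\partial^- T$ be the union of the closed facets of~$T$ that lie on a pseudosphere separating~$T$ from~$B$, and let~$\partial^+ T$ be the union of the other closed facets.

\begin{theorem}[{\cite[Sects.~4.3 \&~4.7]{BLSWZ}}]
\label{thm:shelling}
In any linear extension of the tope poset, the closure of a tope~$T$ meets the union of the earlier closed topes exactly in~$\partial^- T$.
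If~$T \ne \pm B$, then~$\partial^- T$ and~$\partial^+ T$ are $(r-2)$-balls meeting exactly along their boundaries.
\end{theorem}

\begin{corollary}
\label{coro:entryExit}
Let~$X$ be a face of a tope~$T$.
If~$X \not\subseteq \partial^- T$ then~$T = X \circ B$, and if~$X \not\subseteq \partial^+ T$ then~$T = X \circ (-B)$.
\end{corollary}

\begin{proof}
The tope~$X \circ B$ has~$X$ as a face and is weakly below~$T$ in the tope poset.
If it differs from~$T$, then~$X \subseteq \partial^- T$ by \cref{thm:shelling}.
Replacing~$B$ by~$-B$ gives the second claim.
\end{proof}

\subsection{Three levels of smoothness}
\label{subsec:smoothness}

The sphere~$\sph^{r-1}$ always carries its standard smooth structure.

\begin{definition}
A representation is
\begin{itemize}
\item \defn{weakly smooth} if~$S_e$ is a $C^\infty$ submanifold for all~$e \in E$,
\item \defn{smooth} if~$S_A$ is a $C^\infty$ submanifold for all~$A \subseteq E$,
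\item \defn{conical} if each point lies in a $C^\infty$ chart where the pseudospheres through it are linear hyperplanes.
\end{itemize}
\end{definition}

\begin{remark}
\label{rem:conical}
In a conical representation, a chart at a point of a cell~$X$ realizes the restriction of~$\OM$ to the zero set of~$X$.
Hence, the direct sum of a non-realizable oriented matroid of rank~$3$ with a coloop has no conical representation.
It has a smooth one by \cref{thm:rankFour}.
\end{remark}

\subsection{Lenses and graphs}
\label{subsec:lemmas}

A \defn{lens} is a closed $d$-ball whose boundary is covered by two closed $(d-1)$-balls, its lower and upper \defn{halves}, that meet exactly along their boundaries.

\begin{lemma}
\label{lem:lens}
A homeomorphism between the lower halves of two lenses extends to a homeomorphism of the lenses matching their upper halves.
In particular, two lenses glued along their lower halves form a ball.
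\end{lemma}

\begin{proof}
Extend by coning, first over the upper half and then over the ball.
For the last claim, identify the two lenses with two standard half-balls.
\end{proof}

The next lemma says that an arrangement of graphs only depends on the pointwise order of the functions.

\begin{lemma}
\label{lem:interpolation}
Let~$(f_e)_{e \in E}$ and~$(\tilde f_e)_{e \in E}$ be continuous real functions on a space~$Z$, such that~$f_e - f_{e'}$ and~$\tilde f_e - \tilde f_{e'}$ have the same sign everywhere, for all~$e, e' \in E$.
Define~$\psi_z : \R \to \R$ to send each~$f_e(z)$ to~$\tilde f_e(z)$, to be affine between consecutive values, and to have slope~$1$ beyond the extreme values.
Then~$(z,t) \mapsto (z, \psi_z(t))$ is a homeomorphism of~$Z \times \R$.
\end{lemma}

\begin{proof}
The sorted values~$a_1 \le \dots \le a_n$ of~$(f_e)$ and~$b_1 \le \dots \le b_n$ of~$(\tilde f_e)$ are continuous on~$Z$, and~$a_i(z) = a_{i+1}(z)$ if and only if~$b_i(z) = b_{i+1}(z)$.
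On the closed set where~$a_i(z) \le t \le a_{i+1}(z)$, continuity of~$\psi_z(t)$ is clear when~$a_i(z) < a_{i+1}(z)$, and follows from~$b_i(z) \le \psi_z(t) \le b_{i+1}(z)$ otherwise.
It is also clear beyond the extreme values.
The inverse map is obtained by exchanging the two families.
\end{proof}


\part{Oriented matroids with no smooth representation}
\label{part:obstruction}

In this part, we derive a combinatorial condition from smoothness (\cref{sec:sweeps}) and we construct an oriented matroid violating it (\cref{sec:noSweep}).

\section{Sweeps}
\label{sec:sweeps}

Let~$\ON$ be an oriented matroid of rank~$4$.
We call \defn{vertices} its cocircuits.
The vertices vanishing on a given flat of rank~$2$ form a \defn{circle} of~$\ON$.
They are the cocircuits of a contraction of rank~$2$, and thus carry a cyclic order, defined up to reversal.

\begin{definition}
A \defn{sweep} of~$\ON$ is a map~$\theta$ from its vertices to~$\R/\Z$ whose restriction to each circle is injective and either preserves or reverses the cyclic order.
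\end{definition}

\begin{example}
If~$\ON$ is realized by hyperplanes in~$\R^4$, the polar angle of a generic linear map~$\R^4 \to \R^2$ is a sweep.
\end{example}

\begin{remark}
\label{rem:restriction}
Each vertex of a rank~$4$ restriction of~$\ON$ comes from a unique vertex of~$\ON$, compatibly with the cyclic orders.
A sweep of~$\ON$ therefore induces a sweep of this restriction.
\end{remark}

\begin{proposition}
\label{prop:smoothImpliesSweep}
Let~$r \ge 5$, and let~$\OM$ be the direct sum of~$\ON$ with~$r-4$ coloops.
If~$\OM$ has a representation in which every $2$-dimensional~$S_A$ is a $C^1$ submanifold, then~$\ON$ has a sweep.
\end{proposition}

\begin{proof}
Let~$g$ be one of the coloops, and let~$G$ be the set of the other ones.
Let~$p$ be the vertex of the representation which is positive on~$g$ and zero elsewhere.
For a vertex~$v$ of~$\ON$, let~$\gamma_v$ be the closed edge whose covector is~$v$ on~$\ON$, positive on~$g$ and zero on~$G$.
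It joins~$p$ to a point of~$S_g$.
For a flat~$L$ of rank~$2$ of~$\ON$, the set~$\Sigma_L = S_{L \cup G}$ is a $2$-sphere.
Its closed half on the positive side of~$g$ is a cone with apex~$p$ over the circle of~$L$.
Hence, the arcs~$\gamma_v$ for~$v$ in this circle lie in~$\Sigma_L$, meet only at~$p$, and leave~$p$ in the cyclic order of the circle.

Take a chart of~$\sph^{r-1}$ centered at~$p$ and disjoint from~$S_g$.
Choose a linear map~$\pi : \R^{r-1} \to \R^2$ which is injective on each of the finitely many tangent planes~$T_p \Sigma_L$.
By the inverse function theorem, for~$\varepsilon > 0$ small enough, each~$\Sigma_L$ contains a closed disc~$D_L$ around~$p$, inside the chart, that~$\pi$ maps homeomorphically onto the disc of radius~$\varepsilon$ centered at the origin.

Let~$v$ be on the circle of~$L$.
The arc~$\gamma_v$ starts inside~$D_L$ and ends outside.
Its first point~$w_v$ on~$\partial D_L$ is its first point where~$\|\pi\| = \varepsilon$, so that~$w_v$ does not depend on~$L$.
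Let~$\theta(v)$ be the polar angle of~$\pi(w_v)$.
For a fixed~$L$, the initial parts of the arcs~$\gamma_v$ join~$p$ to~$\partial D_L$ inside~$D_L$, and are disjoint except at~$p$.
Their endpoints~$w_v$ are thus distinct, and appear along~$\partial D_L$ in the cyclic order of the arcs around~$p$.
This shows that~$\theta$ is a sweep.
\end{proof}

\section{An oriented matroid with no sweep}
\label{sec:noSweep}

We start from an arrangement of affine planes in~$\R^3$, consisting of a grid (\cref{subsec:grid}) and of many small configurations (\cref{subsec:needles}), and we flip one tetrahedron in each of the latter (\cref{subsec:flips}).

We regard affine planes of~$\R^3$ as linear hyperplanes of~$\R^4$, with arbitrary orientations.
A point~$u \in \R^3$ that is the intersection of some of the planes gives two opposite vertices, denoted by~$u$ and~$-u$.
Along the circle of a line, one meets its points~$u$ in their linear order, then possibly a vertex at infinity, and then the opposites of all these in the same order.

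\subsection{The grid}
\label{subsec:grid}

Let~$n = 26$.
The \defn{grid}~$\mathcal{G}$ consists of the planes
\[
x = i \quad (0 \le i \le 2n), \qquad y = j \quad (0 \le j \le 6n), \qquad z = k \quad (0 \le k \le n),
\]
with~$i,j,k$ integers.
A \defn{box} is a full-dimensional product of intervals bounded by planes of~$\mathcal{G}$, and a \defn{cube} is a box with sides of length~$1$.

The vertical direction gives two opposite vertices~$\pm v_\infty$ of~$\mathcal{G}$, which lie on the circles of all vertical lines of the grid.
For a sweep~$\theta$ of~$\mathcal{G}$, the two distinct points~$\theta(\pm v_\infty)$ cut~$\R/\Z$ into two open arcs.
If~$I$ is one of them, we denote by~$I'$ the other one, and we order~$I$ as a real interval.
We say that a vertex~$u$ has \defn{type~$I$} if~$\theta(u) \in I$ and~$\theta(-u) \in I'$.

\begin{lemma}
\label{lem:convexity}
Let~$\theta$ be a sweep of an arrangement~$\mathcal{A}$ of affine planes containing~$\mathcal{G}$.
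\begin{enumerate}[(i)]
\item If two vertices~$u, u' \in \R^3$ on a line of~$\mathcal{A}$ have type~$I$, then all vertices on the segment~$[u,u']$ have type~$I$, and~$\theta$ is strictly monotone along this segment.
\item If the corners of a box~$Q$ have type~$I$, then every vertex~$u \in Q$ of~$\mathcal{A}$ has type~$I$, and~$\theta(u)$ lies between the smallest and the largest value of~$\theta$ at the corners of~$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), the vertices of~$[u,u']$ are mapped monotonically to the arc between~$\theta(u)$ and~$\theta(u')$ that avoids~$\theta(-u)$.
This arc is contained in~$I$.
Their opposites are mapped to~$I'$ for the same reason.

For~(ii), we argue by induction on the dimension of the smallest face~$F$ of~$Q$ containing~$u$.
Assume that~$u$ is not a corner.
The at most two planes of~$\mathcal{G}$ containing~$F$ can be completed to a pair of planes of~$\mathcal{A}$ through~$u$.
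This gives a line of~$\mathcal{A}$ through~$u$ in the affine hull of~$F$.
It meets the relative boundary of~$F$ in two vertices of~$\mathcal{A}$, and we apply~(i) to them.
\end{proof}

When the corners of a cube~$C$ have type~$I$, we denote by~$\theta(C) \subset I$ the closed interval spanned by their values.

\begin{lemma}
\label{lem:twoCubes}
For any sweep~$\theta$ of~$\mathcal{G}$, there are an arc~$I$ as above and two cubes~$C, C'$ with corners of type~$I$ such that~$\max \theta(C) < \min \theta(C')$.
\end{lemma}

\begin{proof}
On a vertical line of the grid, the vertices in~$\R^3$ form one of the two halves of the circle between~$-v_\infty$ and~$v_\infty$.
They thus all have the same type, which we use to color the line.
Consider the~$3 \times 7$ vertical lines with~$x \in \{0, n, 2n\}$ and~$y \in \{0, n, \dots, 6n\}$.
For each of the seven values of~$y$, two of the three lines have the same color.
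There are only six choices of a pair and a color, so some choice occurs twice.
This gives a box, with all sides of length at least~$n$, whose corners have the same type~$I$.
By \cref{lem:convexity}, it contains a block of~$n \times n \times n$ cubes whose corners all have type~$I$.

Suppose that the intervals~$\theta(C)$ of these cubes pairwise intersect.
They then have a common point~$c$.
Call an edge of a cube critical if~$c$ lies weakly between the values at its endpoints.
Each cube of the block has a critical edge, and each edge belongs to at most four cubes.
By \cref{lem:convexity}\,(i), each of the~$3(n+1)^2$ lines of the block contains at most two critical edges of the block.
Hence~$n^3 \le 24 (n+1)^2$, which is false for~$n = 26$.
\end{proof}

\subsection{Needles}
\label{subsec:needles}

Our model configuration consists of the six planes
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
V_1 : \; y = 0, & V_2 : \; x + y = 1, & V_3 : \; x = 0, \\[2pt]
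H_1 : \; z = x + 9y, & H_2 : \; z = 7 - 5x - 4y, & H_3 : \; z = 5 - 9x - y.
\end{array}
\]
They contain the closed hexagon~$p_0 p_1 \cdots p_5$ described below, where the line~$\ell_i$ passes through~$p_i$ and~$p_{i+1}$, with indices modulo~$6$.
\[
\begin{array}{c|cccccc}
i & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
p_i & (0,0,0) & (1,0,1) & (1,0,2) & (0,1,3) & (0,1,4) & (0,0,5) \\
\ell_i & V_1 \cap H_1 & V_1 \cap V_2 & V_2 \cap H_2 & V_2 \cap V_3 & V_3 \cap H_3 & V_1 \cap V_3
\end{array}
\]
We orient these six lines upwards.
The point~$p_i$ has height~$i$, so it precedes~$p_{i+1}$ on~$\ell_i$ for~$i \le 4$, but not for~$i = 5$.

The planes~$V_1, V_3, H_1, H_3$ bound the tetrahedron~$\tau$ with vertices
\[
p_0, \qquad p_5, \qquad q = (\tfrac12, 0, \tfrac12), \qquad q' = (0, \tfrac12, \tfrac92).
\]
These four points satisfy~$x + y < 1$ and~$z < 7 - 5x - 4y$, so~$\tau$ is disjoint from~$V_2$ and~$H_2$.
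Three of the lines~$\ell_i$ contain an edge of~$\tau$, and the upward orders on them are
\begin{equation}
\label{eq:orders}
p_0 < q < p_1 \text{ on } \ell_0, \qquad p_4 < q' < p_5 \text{ on } \ell_4, \qquad p_0 < p_5 \text{ on } \ell_5.
\end{equation}

\begin{definition}
Let~$C, C'$ be two distinct cubes.
A \defn{needle} from~$C$ to~$C'$ is an image of the model configuration under an affine isomorphism, such that each oriented line~$\ell_i$ passes through an interior point of~$C$, then through all the vertices of the hexagon and of~$\tau$ that it contains, and then through an interior point of~$C'$.
\end{definition}

\begin{lemma}
\label{lem:needles}
One can choose a needle for each ordered pair of distinct cubes, so that the tetrahedron of each needle meets no plane of~$\mathcal{G}$ and no plane of another needle.
\end{lemma}

\begin{proof}
For each pair~$(C, C')$, choose interior points~$o \in C$ and~$o' \in C'$, and a center~$m$ in the open segment between them.
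We take the centers distinct and outside the planes of~$\mathcal{G}$.
Let~$\Lambda$ be an invertible linear map sending~$(0,0,1)$ to~$o' - o$, and sending~$(1,0,0)$ and~$(0,1,0)$ to very short vectors.
As no~$\ell_i$ is horizontal, $\Lambda$ sends the upward direction of each~$\ell_i$ very close to the direction of~$o' - o$.
The line through~$m$ with this direction thus passes through the interiors of~$C$ and~$C'$, before and after~$m$ respectively.
These conditions on~$\Lambda$ are open.
We can therefore also require that the six planes through~$m$ parallel to~$\Lambda(V_j)$ and~$\Lambda(H_j)$ avoid all other centers.

Now use the affine maps~$u \mapsto m + \varepsilon \Lambda(u)$.
As~$\varepsilon \to 0$, the hexagon and the tetrahedron shrink to~$m$, while the lines and planes converge to those through~$m$ just considered.
Any small enough~$\varepsilon > 0$ works for all pairs.
\end{proof}

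\subsection{Flips}
\label{subsec:flips}

Let~$\mathcal{A}$ be the union of~$\mathcal{G}$ and of the needles of \cref{lem:needles}, and let~$\chi$ be its chirotope.
In each needle, the four planes bounding the tetrahedron form a basis.
These bases are pairwise disjoint.
Let~$\chi'$ be obtained from~$\chi$ by reversing its sign on each of them.
This is a standard operation~\cite{FT}, whose validity we check for completeness.

\begin{lemma}
\label{lem:flips}
The map~$\chi'$ is the chirotope of an oriented matroid~$\ON$, with the same underlying matroid as~$\mathcal{A}$.
Its circles are those of~$\mathcal{A}$, except that the two endpoints of each edge of each flipped tetrahedron are exchanged, and so are their opposites.
\end{lemma}

\begin{proof}
We use the following criterion~\cite[Thm.~3.6.2]{BLSWZ}: an alternating sign map supported on the bases of a matroid is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker relations.
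It thus suffices to show that~$\chi'(a,b,\cdot,\cdot)$ is a chirotope of rank~$2$ for any two distinct planes~$a, b$.

If no flipped basis contains~$a$ and~$b$, this map is~$\chi(a,b,\cdot,\cdot)$.
Otherwise, exactly one flipped basis~$\{a,b,c,d\}$ contains them.
The planes~$c$ and~$d$ cut out an edge of its tetrahedron on the line~$a \cap b$, and no further plane meets this closed edge.
Sliding the two endpoints past each other along the line reverses~$\chi(a,b,c,d)$ and changes no other value of~$\chi(a,b,\cdot,\cdot)$.
So~$\chi'(a,b,\cdot,\cdot)$ is realized by the resulting configuration on this line, which proves both claims.
\end{proof}

Here, we identify the vertices of~$\ON$ and of~$\mathcal{A}$ given by the same ordered triple of planes.

\begin{theorem}
\label{thm:noSweep}
The rank~$4$ oriented matroid~$\ON$ has no sweep.
\end{theorem}

\begin{proof}
Suppose that~$\theta$ is a sweep of~$\ON$.
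It induces a sweep of~$\mathcal{G}$ by \cref{rem:restriction}.
Take~$I$, $C$ and~$C'$ as in \cref{lem:twoCubes}, and consider the needle from~$C$ to~$C'$.

Fix one of its lines~$\ell_i$.
Let~$u$ be the point where it enters~$C$, and~$u'$ the point where it leaves~$C'$.
The grid together with the two planes defining~$\ell_i$ contains no flipped basis.
The restriction of~$\ON$ to these planes is thus their affine arrangement, of which~$u$ and~$u'$ are vertices.
By \cref{lem:convexity}\,(ii), both have type~$I$, with~$\theta(u) \in \theta(C)$ and~$\theta(u') \in \theta(C')$.
Hence~$\theta(u) < \theta(u')$ in~$I$, while~$\theta(-u) \notin I$.
It follows that~$\theta$ takes values in~$I$ and strictly increases along the part of the circle of~$\ell_i$ in~$\ON$ that goes from~$u$ to~$u'$ and avoids~$-u$.
This part contains~$p_i$ and~$p_{i+1}$.

By \cref{lem:flips}, the orders on~$\ell_1, \ell_2, \ell_3$ are the same in~$\ON$ as in~$\mathcal{A}$, and the orders of~\eqref{eq:orders} become
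\[
q < p_0 < p_1 \text{ on } \ell_0, \qquad p_4 < p_5 < q' \text{ on } \ell_4, \qquad p_5 < p_0 \text{ on } \ell_5.
\]
We obtain~$\theta(p_0) < \theta(p_1) < \dots < \theta(p_5) < \theta(p_0)$ in~$I$, a contradiction.
\end{proof}

Combining \cref{prop:smoothImpliesSweep,thm:noSweep} gives our main result.

\begin{theorem}
\label{thm:nonSmooth}
For~$r \ge 5$, let~$\OM$ be the direct sum of~$\ON$ with~$r-4$ coloops.
In every representation of~$\OM$, some $2$-dimensional intersection of pseudospheres is not a $C^1$ submanifold.
In particular, $\OM$ has no smooth representation.
\end{theorem}


\part{Smooth representations}
\label{part:representations}

In this part, we show that the obstruction disappears if we only look at the pseudospheres themselves (\cref{sec:graphs}), if we lower the rank (\cref{sec:rankFour}), or if we assume general position (\cref{sec:uniform}).

\section{Arrangements of graphs}
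\label{sec:graphs}

We identify~$\sph^{r-2} \times \R$ with the complement of the two poles in~$\sph^{r-1}$, by radial projection.
The antipodal map is then~$(z,t) \mapsto (-z,-t)$.
We first turn a shelling into a representation by graphs of continuous functions, which extends wiring diagrams~\cite{Goodman} to all ranks.

\begin{proposition}
\label{prop:continuousGraphs}
Every oriented matroid has a representation whose pseudospheres are the graphs of odd continuous functions~$f_e : \sph^{r-2} \to \R$.
\end{proposition}

\begin{proof}
Start from a centrally symmetric representation.
After reorientation, $B = (+, \dots, +)$ is a tope.
Fix~$e_0 \in E$ and let~$H$ be the closed positive side of~$S_{e_0}$.
The topes in~$H$ form a lower set of the tope poset that does not contain~$-B$.
List them as~$T_0 = B, T_1, \dots, T_m$ along a linear extension, and let~$D_j$ be the union of the closures of~$T_0, \dots, T_j$.

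We construct continuous functions~$0 < g_0 \le g_1 \le \dots \le g_m$ on~$\sph^{r-2}$ and successive extensions of a homeomorphism
\[
\Psi : D_j \longrightarrow K_j = \set{s z}{z \in \sph^{r-2}, \; 0 \le s \le g_j(z)} \subset \R^{r-1}.
\]
For~$j = 0$, take~$g_0 = 1$ and any homeomorphism.
Let~$j \ge 1$.
By \cref{thm:shelling}, the closure of~$T_j$ is a lens meeting~$D_{j-1}$ in its lower half~$\partial^- T_j$.
By invariance of domain, this half lies in the boundary of the ball~$D_{j-1}$.
Its image is thus~$\set{g_{j-1}(z) z}{z \in Z_j}$ for a closed $(r-2)$-ball~$Z_j \subset \sph^{r-2}$.
Let~$g_j(z) = g_{j-1}(z) + \operatorname{dist}(z, \sph^{r-2} \ssm Z_j)$.
Then~$g_j > g_{j-1}$ exactly in the interior of~$Z_j$, so~$\set{s z}{z \in Z_j, \; g_{j-1}(z) \le s \le g_j(z)}$ is a lens.
\cref{lem:lens} extends~$\Psi$ over~$T_j$.

Now follow a ray of~$K_m$ from the origin, and pull it back to~$D_m = H$.
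It consists of open segments inside topes, separated by single points.
It enters a tope~$T_j$ with~$j \ge 1$ at a point outside~$\partial^+ T_j$, and it leaves each tope~$T_j$ at a point outside~$\partial^- T_j$.
If one of these points lies in the cell~$X$, then \cref{coro:entryExit} shows that the ray comes from~$X \circ B$ and, unless it stops there, continues into~$X \circ (-B)$.
Hence, along the ray, the sign of each element starts at~$+$, weakly decreases, and vanishes at most once.

Let~$b = \Psi^{-1}(0)$.
The rays identify~$H \ssm \{b\}$ with~$S_{e_0} \times (-\infty, 0]$, where~$S_{e_0}$ is at height~$0$.
We extend this by central symmetry to an identification of~$\sph^{r-1} \ssm \{\pm b\}$ with~$S_{e_0} \times \R$.
On each line~$\{z\} \times \R$, the sign of each~$e \in E$ weakly decreases from~$+$ to~$-$ and vanishes exactly once.
So~$S_e$ is the graph of a function on~$S_{e_0}$, which is odd by symmetry and continuous since~$S_e$ is compact.

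It remains to identify~$S_{e_0}$ with~$\sph^{r-2}$ compatibly with the antipodal maps.
This is clear if~$r = 2$.
Otherwise, apply \cref{thm:TRT} to the contraction of the flat spanned by~$e_0$.
\end{proof}

\begin{theorem}
\label{thm:graphs}
Every oriented matroid has a centrally symmetric representation whose pseudospheres are the graphs of odd $C^\infty$ functions on~$\sph^{r-2}$, and are as close as we like to the equator in the $C^\infty$ topology.
\end{theorem}

\begin{proof}
Let~$(f_e)$ be given by \cref{prop:continuousGraphs}.
For~$\varnothing \ne A \subsetneq E$, consider the open set
\[
U_A = \Big\{ z \in \sph^{r-2} \;\Big|\; \min_{e \in A} f_e(z) > \max_{e \notin A} f_e(z) \Big\}.
\]
Choose a $C^\infty$ function~$\varphi_A \ge 0$ which is positive exactly on~$U_A$.
As~$U_{E \ssm A} = -U_A$, we can arrange that~$\varphi_{E \ssm A}(z) = \varphi_A(-z)$.
The functions
\[
\tilde f_e = \varepsilon \Big( \sum_{A \ni e} \varphi_A - \sum_{A \not\ni e} \varphi_A \Big)
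\]
are smooth and odd, and they tend to~$0$ with~$\varepsilon > 0$.
Moreover,
\[
\tilde f_e - \tilde f_{e'} = 2 \varepsilon \Big( \sum_{A \ni e, \; A \not\ni e'} \varphi_A - \sum_{A \ni e', \; A \not\ni e} \varphi_A \Big).
\]
The first sum is positive at~$z$ if and only if~$f_e(z) > f_{e'}(z)$, and the second if and only if~$f_e(z) < f_{e'}(z)$.
\cref{lem:interpolation} thus gives a homeomorphism of~$\sph^{r-2} \times \R$ sending the graph of each~$f_e$ to that of~$\tilde f_e$.
It moves the heights by a bounded amount, so it extends to the poles.
\end{proof}

\section{Rank four}
\label{sec:rankFour}

In rank~$4$, the local arrangements have rank~$3$ and can be swept.
We flatten them at the vertices and assemble the rest of the sphere from handles.

\begin{theorem}
\label{thm:rankFour}
Every oriented matroid of rank at most~$4$ has a smooth representation.
\end{theorem}

\begin{proof}
In rank at most~$3$, a weakly smooth representation is smooth, and \cref{thm:graphs} applies.
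Let~$\OM$ have rank~$4$.
We can assume that it has no parallel elements.
A \defn{standard $k$-pencil} is a set of~$k$ diameters of a disc at equal angles.

\para{Vertices}
Let~$v$ be a cocircuit with zero set~$F$.
The link of~$v$ in a representation of~$\OM$ represents the rank~$3$ restriction to~$F$.
This restriction has a wiring diagram~\cite{Goodman}, \cite[Sect.~6.3]{BLSWZ}.
It is thus represented by the graphs of odd smooth functions~$u_e : \sph^1 \to (-\frac12, \frac12)$ for~$e \in F$, any two of which agree at exactly one pair of opposite points.
We draw each crossing of~$k$ wires as an affine image of a standard $k$-pencil.

Fix a smooth function~$\lambda$ on~$[0,1]$, flat at~$0$, with~$0 < \lambda(s) \le s$ for~$s > 0$ and~$\lambda(s) = s$ for~$s \ge \frac12$.
In the unit ball~$B_v$ of~$\R^2 \times \R$, consider the surfaces
\[
t = \lambda(\|z\|) \, u_e(z / \|z\|) \qquad \text{for } e \in F.
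\]
They are smooth, also at the origin since~$\lambda$ is flat.
Any two of them meet in the part of one of these graphs lying over a line through the origin, which is a smooth curve.
Apply \cref{lem:interpolation} to these functions and to the functions~$\|z\| \, u_e(z / \|z\|)$, after adding the constants~$\pm\frac12$ to both families.
It shows that our arrangement is homeomorphic to the cone over the link of~$v$, by a homeomorphism which is the identity near~$\partial B_v$.

\para{Edges}
Consider an edge whose zero set has~$k$ elements.
It corresponds to one crossing on the boundary of each of the two balls of its endpoints.
Both crossings show the same cyclic sequence of labeled half-lines and sectors, up to reversal, as this sequence is determined by the rank~$2$ restriction to the zero set.
Every dihedral symmetry of a standard pencil is linear.
We can therefore join small discs around these two crossings by a $1$-handle, carrying the product of a standard $k$-pencil with an interval, in such a way that all labels and sides match.
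The arrangement is a product near the attaching regions.
After doing this for all edges and rounding corners, we get a compact smooth $3$-manifold~$W$ with smooth surfaces, transverse to~$\partial W$, whose intersections are smooth curves and points.

\para{Two-cells and topes}
For a $2$-cell~$X$, the sectors at its vertices and the strips along its edges form an annulus.
One boundary component of this annulus is the cycle of edges of~$X$, and the other is a smooth circle in~$\partial W$.
These circles are disjoint, since the $1$-handles cover all crossings.
They are two-sided, since each surface has a positive and a negative side.
Attach a $2$-handle along each circle, and extend the annulus smoothly by its core disc.
For each tope~$T$, the parts of the handles labeled by~$T$ now form the product of the sphere~$\partial T$ with an interval.
Cap its free boundary sphere by a $3$-handle.

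The result is a closed smooth $3$-manifold with a regular cell decomposition indexed by the non-zero covectors of~$\OM$, in which all~$S_A$ are smooth submanifolds.
It is homeomorphic to~$\sph^3$ by \cref{thm:TRT}, hence diffeomorphic to~$\sph^3$ by uniqueness of smooth structures in dimension~$3$~\cite{Moise, Munkres}.
\end{proof}

\section{Uniform oriented matroids and facial nested complexes}
\label{sec:uniform}

\subsection{Normal crossings}

We say that smooth functions~$(f_e)_{e \in E}$ on~$\sph^{r-1}$ \defn{represent~$\OM$ with normal crossings} if
\begin{itemize}
\item at each point, the functions that vanish there have linearly independent differentials,
\item the level sets of~$(\operatorname{sign} f_e)_{e \in E}$ are the open cells of a representation of~$\OM$, each being indexed by its sign vector.
\end{itemize}
Such a representation is conical, and its closed cells are smooth manifolds with corners.

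\begin{theorem}
\label{thm:uniform}
Every uniform oriented matroid is represented with normal crossings by the restrictions of odd polynomials to~$\sph^{r-1}$.
\end{theorem}

\begin{proof}
We first construct odd smooth functions, by induction on~$|E|$.
For~$|E| = r$, take the coordinates.
Otherwise, fix~$e \in E$ and let~$(f_a)_{a \ne e}$ represent~$\OM \ssm e$ with normal crossings.
Call an odd smooth function~$f$ \defn{correct} on a cell~$C$ of this representation if~$0$ is a regular value of~$f$ on each open face of~$\overline{C}$, and if the sign of~$f$ subdivides~$\overline{C}$ into a regular cell complex with the face poset and sign vectors prescribed by~$\OM$.
We need a function~$f$ which is correct on all cells.

Since~$\OM$ is uniform, it assigns a non-zero sign of~$e$ to each vertex of~$\OM \ssm e$.
Any odd smooth function with these signs is correct on the vertices.
Assume that~$f$ is correct on all cells of dimension less than~$k$, and let~$C$ be a $k$-cell.
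We will construct a smooth function~$\hat f$ on~$\overline{C}$ which is correct and agrees with~$f$ near~$\partial C$.
The difference~$\hat f - f$ has compact support in the open cell~$C$, so it extends to a smooth function on the sphere which vanishes on all other cells of dimension at most~$k$.
Treating one cell in each pair~$\pm C$, and the other by symmetry, then completes the step.

If all vertices of~$C$ have the same sign, then~$f$ has this sign on~$\partial C$, and we let~$\hat f$ keep it on~$\overline{C}$.
Otherwise, $e$ cuts~$C$.
Let~$D_+$, $D_-$ and~$Z$ be the subsets of~$\partial C$ where~$f \ge 0$, $f \le 0$ and~$f = 0$.
As a cell complex, $D_\pm$ is the boundary of one of the two halves of~$C$ in~$\OM$, with one open facet removed.
By \cref{thm:TRT}, the sets~$D_\pm$ are thus $(k-1)$-balls with common boundary~$Z$.

Let~$\rho$ be the product of the functions~$f_a$ that do not vanish on~$C$, each multiplied by its sign on~$C$.
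It is positive on~$C$ and zero on~$\partial C$.
At a point of~$Z$, the differentials of~$f$ and of the~$f_a$ vanishing there are independent.
A partition of unity therefore gives a vector field~$\xi$ on~$\overline{C}$ which points strictly inwards along every facet, and satisfies~$df(\xi) = 0$ near~$Z$.
We have~$d\rho(\xi) > 0$ on~$C$ near~$\partial C$.
For small~$\eta > 0$, the flow lines of~$\xi$ thus identify the collar~$\{\rho \le \eta\}$ with~$\partial C \times [0, \eta]$, the second coordinate being~$\rho$.

Replace~$f$ by~$\kappa \circ f$, where~$\kappa$ is odd, smooth, non-decreasing, equal to the identity near~$0$, and constant on~$[c, \infty)$.
This changes neither the signs nor the correctness of~$f$.
For~$c$ and~$\eta$ small enough, $f$ is now constant along the flow lines of the collar, and~$0$ is a regular value of~$f$ in its interior.
Choose a smooth function~$\beta$ on~$[0,\eta]$ which vanishes on~$[0, \eta/3]$, has positive derivative on~$(\eta/3, \eta]$, and satisfies~$\beta(2\eta/3) > \max f$.
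Define
\[
\hat f = f - \beta(\rho) \qquad \text{where } \rho \le 2\eta/3,
\]
and extend it to a smooth function which is negative on the rest of~$C$.
Then~$0$ is a regular value of~$\hat f$ on~$C$: we have~$\hat f = f$ where~$\rho \le \eta/3$, and~$d\hat f(\xi) < 0$ where~$\eta/3 < \rho \le 2\eta/3$.

Define a continuous function~$h : \partial C \to [\eta/3, 2\eta/3)$ by~$\beta(h(p)) = \max(f(p), 0)$.
In the coordinates of the collar,
\begin{itemize}
\item $\{\hat f \ge 0\}$ is the set of~$(p, \rho)$ with~$p \in D_+$ and~$\rho \le h(p)$, which is a $k$-ball,
\item $\{\hat f = 0\}$ is the graph of~$h$ over~$D_+$ together with~$Z \times [0, \eta/3]$, which is a $(k-1)$-ball with boundary~$Z$,
\item $\{\hat f \le 0\}$ is the union of~$D_- \times [0, \eta/3]$ and of the region of~$\overline{C}$ on or beyond the graph of~$h$. This region is homeomorphic to~$\overline{C}$, and the two pieces are lenses glued along a copy of~$D_-$. Their union is a $k$-ball by \cref{lem:lens}.
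\end{itemize}
The boundaries of the two $k$-balls are~$D_\pm \cup \{\hat f = 0\}$.
So~$\hat f$ is correct on~$C$, which completes both inductions.

Finally, approximate each~$f_e$ in the $C^1$ topology by an odd polynomial.
If the approximation is close enough, the linear homotopy~$(f_{e,s})_{s \in [0,1]}$ between the two families keeps normal crossings.
A partition of unity gives a time-dependent vector field~$\xi_s$ with~$\partial_s f_{e,s} + df_{e,s}(\xi_s) = 0$ near the zero set of each~$f_{e,s}$.
Its flow carries the first arrangement to the second.
\end{proof}

\subsection{Compactifications}

We return to facial nested complexes.
Recall that the \defn{faces} of an acyclic oriented matroid are the zero sets of its non-negative covectors.
They form its Las Vergnas face lattice, which is opposite to the face lattice of the positive tope, and whose proper part is the face poset of a regular cell decomposition of~$\sph^{r-2}$~\cite[Thm.~4.3.5]{BLSWZ}.
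A \defn{facial nested complex} is the nested complex of a building set on this lattice~\cite[Sect.~4]{MPP}.
We only need the following property.

\begin{theorem}[{\cite[Thms.~7.2 \&~7.3]{MPP}}]
\label{thm:MPP}
Every facial nested complex is isomorphic to the poset of faces of some acyclic oriented matroid, with its top element removed.
\end{theorem}

\begin{corollary}
\label{coro:compactification}
Let~$\Delta$ be a facial nested complex of dimension~$d-1$ of an arbitrary acyclic oriented matroid.
There is a compact $C^\infty$ manifold with corners~$X \subset \sph^d$, defined by polynomial inequalities, whose closed faces are topological balls and whose poset of non-empty faces is opposite to~$\Delta$.
In particular, the facets of~$X$ are indexed by the vertices of~$\Delta$, and a set of facets has a non-empty intersection if and only if it is nested.
\end{corollary}

\begin{proof}
We can assume that~$d \ge 1$.
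Let~$\OM'$ be the oriented matroid of rank~$d+1$ given by \cref{thm:MPP}.
We keep one element for each vertex of~$\Delta$ and delete the others, which does not change the positive tope.
Each facet of~$\Delta$ is then an independent set of size~$d$, and is the zero set of a non-negative cocircuit.

Perturbing the elements lexicographically one at a time gives a uniform oriented matroid~$\OM''$ whose chirotope agrees with that of~$\OM'$ wherever the latter is non-zero~\cite[Sects.~7.2 \&~7.7]{BLSWZ}.
The cocircuits above are therefore cocircuits of~$\OM''$.
Their composition is positive, so~$\OM''$ is acyclic.
The faces of~$\OM''$ other than its ground set form a simplicial $(d-1)$-sphere, which contains the $(d-1)$-sphere~$\Delta$ and thus equals it.
Take polynomials~$(f_e)$ representing~$\OM''$ as in \cref{thm:uniform}, and let~$X$ be the subset of~$\sph^d$ where all of them are non-negative.
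\end{proof}


\begin{thebibliography}{BLS+99}

\bibitem[BKMS05]{BKMS}
J.~Bokowski, S.~King, S.~Mock, and I.~Streinu.
The topological representation of oriented matroids.
\emph{Discrete Comput. Geom.}, 33(4):645--668, 2005.

\bibitem[BLS+99]{BLSWZ}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M.~Ziegler.
\emph{Oriented matroids}.
Cambridge University Press, second edition, 1999.

\bibitem[EG89]{EG}
H.~Edelsbrunner and L.~J.~Guibas.
Topologically sweeping an arrangement.
\emph{J. Comput. System Sci.}, 38(1):165--194, 1989.

\bibitem[FL78]{FL}
J.~Folkman and J.~Lawrence.
Oriented matroids.
\emph{J. Combin. Theory Ser. B}, 25(2):199--236, 1978.

\bibitem[FT88]{FT}
K.~Fukuda and A.~Tamura.
Local deformation and orientation transformation in oriented matroids.
\emph{Ars Combin.}, 25A:243--258, 1988.

\bibitem[Fuk82]{Fukuda}
K.~Fukuda.
\emph{Oriented matroid programming}.
PhD thesis, University of Waterloo, 1982.

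\bibitem[Gai03]{Gaiffi}
G.~Gaiffi.
Models for real subspace arrangements and stratified manifolds.
\emph{Int. Math. Res. Not.}, 2003(12):627--656, 2003.

\bibitem[GK26]{GK}
Q.~Gu and K.~Knauer.
Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail.
Preprint, arXiv:2609.15850, 2026.

\bibitem[Goo80]{Goodman}
J.~E.~Goodman.
Proof of a conjecture of Burr, Gr\"unbaum, and Sloane.
\emph{Discrete Math.}, 32(1):27--35, 1980.

\bibitem[KM23]{KM}
K.~Knauer and T.~Marc.
Corners and simpliciality in oriented matroids and partial cubes.
\emph{European J. Combin.}, 112:103714, 2023.

\bibitem[Liu20]{Liu}
G.~Liu.
A counterexample to the extension space conjecture for realizable oriented matroids.
\emph{J. Lond. Math. Soc. (2)}, 101(1):175--193, 2020.

\bibitem[Man82]{Mandel}
A.~Mandel.
\emph{Topology of oriented matroids}.
PhD thesis, University of Waterloo, 1982.

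\bibitem[Moi52]{Moise}
E.~E.~Moise.
Affine structures in $3$-manifolds. V. The triangulation theorem and Hauptvermutung.
\emph{Ann. of Math. (2)}, 56:96--114, 1952.

\bibitem[MPP25]{MPP}
C.~Mantovani, A.~Padrol, and V.~Pilaud.
Facial nested complexes and acyclonestohedra.
Preprint, arXiv:2509.15914, 2025.

\bibitem[Mun60]{Munkres}
J.~Munkres.
Obstructions to the smoothing of piecewise-differentiable homeomorphisms.
\emph{Ann. of Math. (2)}, 72:521--554, 1960.

\end{thebibliography}

\end{document}
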